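# Regularized traces of higher-order differential operators: optimal summation, distributional potentials, and a quadratic-variation term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galkovskii and Nazarov computed the regularized trace of a Birkhoff regular operator of order $n$ perturbed by a measure. We remove their bounded-variation hypothesis and find the optimal orders of Cesàro summation. For smooth lower-order coefficients we then pass from measures to distributions. For odd $n$ their formula holds in $H^{-s}$ for every $s<n/2$. For even $n$ the critical space is $B^{-(n-1)/2}_{2,\infty}$. There an explicit quadratic-variation term appears, and for real potentials outside this space no Cesàro method sums the series.

## 1. Results

### 1.1. Setting

Let $n\ge2$, and let $L$ be the operator in $L^2(0,1)$ generated by
$$\mathcal L=(-iD)^n+\sum_{k=0}^{n-2}p_kD^k,\qquad P_j(D)y(0)+Q_j(D)y(1)=0\quad(0\le j<n).$$
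The boundary conditions are normalized and Birkhoff regular [10, Ch. II, §4]. Let $d_j<n$ be the order of the $j$-th condition, and let $a_j,b_j$ be the coefficients of $D^{d_j}$ in $P_j,Q_j$. Self-adjointness is not assumed.

The potential $q$ is a distribution on $\mathbb R$ supported in $[0,1]$. Subtracting a constant on $[0,1]$, we assume $\langle q,1\rangle=0$. We always assume the following two conditions.

**(D)** Near $0$ and $1$, $q$ is a finite complex measure, and the finite limits
$$q(0):=\lim_{x\downarrow0}\frac{q([0,x])}{x},\qquad q(1):=\lim_{x\downarrow0}\frac{q([1-x,1])}{x}$$
exist.

**(M)** If $n$ is even, $q$ is a measure near $1/2$.

We sometimes also use the Lebesgue condition:

**(L)** $|q-q(0)\,dx|([0,\varepsilon])+|q-q(1)\,dx|([1-\varepsilon,1])=o(\varepsilon)$.

We consider two situations: $q$ is a measure and $p_k\in L^1$; or $q\in H^{-n/2}(\mathbb R)$ and $p_k\in C^\infty[0,1]$. In the second, $L_q=L+q$ is defined on those $y\in H^{n/2}(0,1)$ that satisfy $\mathcal Ly+qy\in L^2(0,1)$ and the boundary conditions. The latter make sense because $y^{(n-1)}$ then has bounded variation near the endpoints.

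The large eigenvalues of both $L$ and $L_q$ form two sequences
$$(2\pi\ell+\beta_1+o(1))^n,\qquad ((-1)^n2\pi\ell+\beta_2+o(1))^n. \tag{1.1}$$
We enumerate them as $\lambda_N$ and $\mu_N$ respectively, taking the two sequences alternately and in the same way for both operators. For even $n$ we follow increasing $\operatorname{Re}(2\pi\ell+\beta_j)$, with a fixed rule for ties. The regularized trace is
$$\mathcal S(q)=\sum_N(\mu_N-\lambda_N).$$
If $n$ is even and $\beta_1\equiv\beta_2 \pmod{2\pi}$, asymptotically coinciding eigenvalues are bracketed in pairs, as in [5].

### 1.2. Previously known results

The subject began with Gelfand and Levitan [6]. Nazarov, Stolyarov and Zatitskiy [11] proved $\mathcal S(q)=\mathcal Aq(0)+\mathcal Bq(1)$ for $q\in L^1$ that is *BV-regular*. This means that the two quotients in (D) have bounded variation.

The best results known to me for $n\ge3$ are those of Galkovskii and Nazarov [5], where $q$ is a measure.

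- For odd $n$, condition (D) implies $\mathcal S(q)=\mathcal Aq(0)+\mathcal Bq(1)$.
- For even $n\ge4$ and BV-regular $q$, the series is $(C,1)$-summable to
$$\mathcal T(q):=\mathcal Aq(0)+\mathcal Bq(1)+\mathcal C\,q(\{1/2\}).$$

The constants depend only on the boundary conditions and the rule for ties. They are given in (3.1) and (3.2) below.

For $n=2$ and a measure $q$ there is an extra term $-\frac18\sum_xq(\{x\})^2$. It was found by Savchuk and Shkalikov [13] and extended to regular boundary conditions in [4]. For measures and $n\ge3$ there is no nonlinear term [4].

For more singular coefficients, the construction of the operators and eigenvalue asymptotics are studied in, for example, [9, 2, 3]. I know of no formula for $\mathcal S(q)$ in these classes.

### 1.3. New results

**Theorem A.** *Let $n\ge4$ be even, $p_k\in L^1$, and let $q$ be a measure satisfying (D). Then $\mathcal S(q)$ is $(C,\alpha)$-summable to $\mathcal T(q)$ for every $\alpha>1$. Under (L), this holds for every $\alpha>0$. For each $n$, the first assertion is false in general for $\alpha=1$, and the second for $\alpha=0$.*

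BV-regularity implies (L), because $q=\psi\,dx+x\,d\psi$ with $\psi(x)=q([0,x])/x$. So Theorem A has a weaker hypothesis and a stronger conclusion than the even-order theorem of [5].

**Theorem B.** *Let $n\ge3$ be odd and $p_k\in C^\infty[0,1]$. Let $q\in H^{-s}$ for some $s<n/2$, and assume (D). Then $\mathcal S(q)$ converges to $\mathcal Aq(0)+\mathcal Bq(1)$.*

Put $\hat q(\zeta)=\langle q,e^{-i\zeta x}\rangle$. The space $\mathfrak B=B^{-(n-1)/2}_{2,\infty}$ is defined by
$$\int_{|\zeta|\le t}|\hat q|^2\,d\zeta=O(t^{n-1}),\qquad t\to\infty.$$
For $n=2m$, let $u$ be the $m$-th primitive of $q$ that vanishes on $(-\infty,0)$. Its quadratic variation, in the sense of Russo and Vallois [12], is
$$[u]=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^1(u(x+\varepsilon)-u(x))^2\,dx .$$

**Theorem C.** *Let $n=2m\ge2$ and $p_k\in C^\infty[0,1]$. Let $q\in H^{-m}$ satisfy (D) and (M). Fix $\gamma\ge0$ with $\hat q(\zeta)=O((1+|\zeta|)^\gamma)$.*

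*(a) Suppose $q\in\mathfrak B$ and $\alpha>\max(1,\gamma)$. Then the $(C,\alpha)$ means of the series are bounded. If $[u]$ exists, then*
$$\mathcal S(q)=\mathcal T(q)-c_n[u]\quad(C,\alpha),\qquad c_n=\frac1{2n^2}\sum_{j=0}^{m-1}\frac{\binom{n-2}{2j}}{\sin^2\frac{(2j+1)\pi}{n}} .$$

*(b) If $q$ is real and $q\notin\mathfrak B$, the Cesàro means of every order are unbounded.*

Here $c_2=c_4=1/8$ and $c_6=7/36$. For $u$ of bounded variation, $[u]$ is the sum of the squared jumps. Thus the Savchuk–Shkalikov term occurs in every even order, for potentials such as $\delta^{(m-1)}(x-x_0)$. Theorem C also covers Brownian $u$, so it goes beyond measures even for $n=2$. Section 7 treats these examples and shows that (M) cannot be dropped.

## 2. Contours and the Green function

### 2.1. Contours

A *cut* $\Lambda$ is an upward oriented curve that avoids the points $\beta_j+2\pi\mathbb Z$, and on which $\operatorname{Re}z$ is a smooth function of $\operatorname{Im}z$, constant outside a compact set. For odd $n$ we use two cuts $\Lambda,\Lambda'$, both vertical lines.

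Put $R=2\pi\ell$ and $\Lambda_\ell=\{z\in\Lambda+R:|\operatorname{Im}z|\le R/n\}$. The *near arcs* are the images under $\lambda=z^n$ of $\Lambda_\ell$ and, for odd $n$, of $\{z\in\Lambda'-R:|\operatorname{Im}z|\le R/n\}$. Join their ends by *far arcs*, on which $\log|\lambda|$ is linear in $\arg\lambda$. This gives a positively oriented contour $\Gamma_\ell$ around $0$.

Let $S_\ell$ be the sum of the $\mu_N$ inside $\Gamma_\ell$ minus the sum of the $\lambda_N$ inside $\Gamma_\ell$. Up to a shift and finitely many terms, the partial sums of $\mathcal S(q)$ form one sequence $(S_\ell)$ in the bracketed case. Otherwise they interlace two such sequences.

If two sequences have $(C,\alpha)$ limits with $\alpha>0$, their interlacing has the average as its $(C,\alpha)$ limit. To see this, write $(1-t)^{-\alpha}=(1-t^2)^{-\alpha}(1+t)^\alpha$ in the generating function. The coefficients of $(1+t)^\alpha$ are absolutely summable, and the even and the odd ones each sum to $2^{\alpha-1}$. So we may fix the cuts.

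Below, $\ell$ is large, and implied constants do not depend on $\ell$ or on $\lambda\in\Gamma_\ell$. We take $\lambda$ nonreal; bounds extend to the real points of $\Gamma_\ell$ by continuity.

Let $\Omega_\pm$ be the set of roots of $\omega^n=\lambda$ with $\pm\operatorname{Im}\omega>0$. On a near arc, call the root $z$ *critical*, and also $-z$ if $n$ is even. All other roots, including all roots on far arcs, satisfy $|\operatorname{Im}\omega|\asymp R$. Put
$$\tau=1+\min_\omega|\operatorname{Im}\omega|,\qquad d(x)=\min(x,1-x).$$
For nonincreasing $\Phi\ge0$,
$$\oint_{\Gamma_\ell}\Phi(\tau)\,|d\lambda|\lesssim R^{n-1}\int_1^R\Phi(\tau)\,d\tau. \tag{2.1}$$

### 2.2. The Green function for smooth coefficients

Extend the $p_k$ to functions in $C_c^\infty(\mathbb R)$. We use Birkhoff's theorem ([1]; [10, Ch. II, §4]). For every $J$ and all large $|\lambda|$, the equation $\mathcal Ly=\lambda y$ has a fundamental system on $[-1,2]$ such that, uniformly,
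$$y_\omega^{(k)}(x)=(i\omega)^ke^{i\omega x}\Big(1+\sum_{1\le j<J}s_{kj}(x)\omega^{-j}+O(R^{-J})\Big),\qquad0\le k<n.$$
The $s_{kj}$ are smooth and arise by formally differentiating the expansion for $k=0$. In particular, $s_{k1}=s_{01}$.

Define $v_\omega$ by $\sum_\omega y_\omega^{(k)}v_\omega=i^n\delta_{k,n-1}$ for $0\le k<n$, and write
$$y_\omega=e^{i\omega x}Y_\omega,\qquad v_\omega=\frac{i\omega}{n\lambda}e^{-i\omega x}V_\omega .$$
Fix a root $z$, which on near arcs is the parameter above. Up to $O(R^{-2})$, the matrix $\big((iz)^{-k}e^{-i\omega x}y_\omega^{(k)}\big)$ is a constant Vandermonde matrix times $\operatorname{diag}(1+s_{01}/\omega)$. Inverting it, we see that $V_\omega$ also has an expansion in powers of $1/\omega$, and
$$Y_\omega=1+O(R^{-1}),\quad V_\omega=1+O(R^{-1}),\quad Y_\omega V_\omega=1+O(R^{-2}). \tag{2.2}$$
By the differential equation, the $k$-th derivatives of this matrix and its inverse are $O(R^k)$. Taking $J$ large and interpolating, we may therefore use (2.2), and the expansions to any prescribed order, in any prescribed norm $C^K$.

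Put $G^\flat(x,y)=\sum_{\Omega_+}y_\omega(x)v_\omega(y)$ for $x\ge y$, and $G^\flat(x,y)=-\sum_{\Omega_-}y_\omega(x)v_\omega(y)$ for $x\le y$. This is a fundamental solution of $\mathcal L-\lambda$. With the columns $\mathbf a_\omega=(a_j(\omega/z)^{d_j})_j$ and $\mathbf b_\omega=(b_j(\omega/z)^{d_j})_j$, define functions $e_\omega,f_\omega$ and matrices $W,W'$ as follows.

| | $e_\omega(x)$ | $f_\omega(x)$ | column of $W$ | column of $W'$ |
|---|---|---|---|---|
| $\omega\in\Omega_+$ | $e^{i\omega x}$ | $e^{i\omega(1-x)}$ | $\mathbf a_\omega+e^{i\omega}\mathbf b_\omega$ | $-\mathbf b_\omega$ |
| $\omega\in\Omega_-$ | $e^{i\omega(x-1)}$ | $e^{-i\omega x}$ | $\mathbf b_\omega+e^{-i\omega}\mathbf a_\omega$ | $\mathbf a_\omega$ |

In $W$ the exponential terms are kept only for critical roots. The Green function of $L-\lambda$ has the form
$$G(x,y)=G^\flat(x,y)+\frac{i}{n\lambda}\sum_{\omega,\omega'}\omega'c_{\omega\omega'}\,(e_\omega Y_\omega)(x)\,(f_{\omega'}V_{\omega'})(y). \tag{2.3}$$
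Impose the $j$-th boundary condition and divide it by $(iz)^{d_j}$. This gives a linear system for the matrix $c$, whose coefficients differ from those of $Wc=W'$ by $O(R^{-1})$.

Birkhoff regularity says that $W$ is invertible when all exponential terms are omitted. The zeros of $\det W$ as a function of $z$ lie among the points $\beta_j+2\pi\mathbb Z$. Hence $W^{-1}$ is bounded on the contours. Let $c^0=W^{-1}W'$, and let $c^\infty$ be the same matrix with all exponential terms omitted. Then
$$c=c^0+O(R^{-1}),\qquad c^0=c^\infty+O(e^{-\tau}). \tag{2.4}$$
On $\Lambda_\ell$, Cramer's rule also gives an expansion of $c$ in powers of $1/z$ to any prescribed order. Its coefficients are bounded and depend only on $z-R$.

## 3. The linear term

In this section the $p_k$ are smooth. Put
$$S^{(1)}_\ell(q)=-\frac1{2\pi i}\oint_{\Gamma_\ell}\langle q,G(x,x)\rangle\,d\lambda .$$
The quantities
$$\frac1n\sum_{\omega\in\Omega_+,\ \omega'\in\Omega_-}\frac{\omega'c^\infty_{\omega\omega'}}{\omega-\omega'},\qquad \frac1n\sum_{\omega\in\Omega_-,\ \omega'\in\Omega_+}\frac{\omega'c^\infty_{\omega\omega'}}{\omega'-\omega} \tag{3.1}$$
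are constant in each half-plane $\pm\operatorname{Im}\lambda>0$. Their averages over the two half-planes are $\mathcal A$ and $\mathcal B$ respectively, the constants of [11, Theorem 2].

For even $n$, let $[\mathbf u,\mathbf v]$ be the determinant of $W$ with the columns of $z$ and $-z$ replaced by $\mathbf u$ and $\mathbf v$. Put
$$r_0=[\mathbf a_{-z},\mathbf b_{-z}],\qquad r_1=[\mathbf a_z,\mathbf b_z],\qquad\Theta(t)=[\mathbf a_z+t\mathbf b_z,\ \mathbf b_{-z}+t\mathbf a_{-z}].$$
These do not depend on $z$. By regularity, $\Theta$ has nonzero constant term $\theta_0$ and nonzero quadratic coefficient $\theta_2$. Define
$$\mathcal C_\Lambda=\frac{r_0+r_1}{2\pi}\int_\Lambda\frac{e^{iz}\,dz}{\Theta(e^{iz})}. \tag{3.2}$$
Then $\mathcal C$ is the average of $\mathcal C_\Lambda$ over the one or two cuts that give the partial sums. It is the constant $\mathfrak C/2\pi$ of [5].

**Proposition 1.** *Assume (D), (M) and $\hat q(\zeta)=O((1+|\zeta|)^\gamma)$ with $\gamma\ge0$. For odd $n$, $S^{(1)}_\ell\to\mathcal Aq(0)+\mathcal Bq(1)$. For even $n$,*
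$$S^{(1)}_\ell\to\mathcal Aq(0)+\mathcal Bq(1)+\mathcal C_\Lambda q(\{1/2\})\qquad(C,\alpha)$$
*for $\alpha>\max(1,\gamma)$. If $q$ is a measure satisfying (L), any $\alpha>0$ suffices.*

Write $A_j^\alpha=\binom{j+\alpha}{j}$. The $M$-th Cesàro mean of $(s_\ell)$ is $\sum_{\ell=0}^MA^{\alpha-1}_{M-\ell}s_\ell/A_M^\alpha$. The next two lemmas are variants of classical summability and localization arguments for trigonometric series [14].

**Lemma 2.** *Let $\nu$ be a measure on $[0,1/4]$ with $\nu([0,x])=o(x)$. Then*
$$\int\frac{e^{\pm4\pi i\ell x}-e^{-\ell x}}{x}\,d\nu(x)\to0\qquad(C,\alpha)$$
*for $\alpha>1$. If $|\nu|([0,x])=o(x)$, this holds for $\alpha>0$.*

*Proof.* Put $\Pi_M^\beta(v)=\sum_{j=0}^MA_j^\beta v^{M-j}$. The Cesàro mean of the integrand is
$$\kappa_M(x)=\frac{\Pi^{\alpha-1}_M(e^{\pm4\pi ix})-\Pi_M^{\alpha-1}(e^{-x})}{x\,A^\alpha_M}.$$
For $Mx\le1$ we have $|\kappa_M|\lesssim M$ and $|\kappa_M'|\lesssim M^2$. Now let $Mx\ge1$, and let $v$ be either of the two arguments above, so that $|1-v|\asymp x$.

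For $-1<\beta\le0$, the numbers $A_j^\beta\asymp(1+j)^\beta$ are nonincreasing. Splitting the sum at $j=1/x$ and summing the tail by parts gives $|\Pi^\beta_M(v)|\lesssim x^{-\beta-1}$. Thus
$$|\kappa_M(x)|\lesssim M(1+Mx)^{-1-\alpha}\qquad(0<\alpha\le1).$$
Integrating this majorant by parts against $|\nu|$ proves the second assertion.

For $1<\alpha\le2$, use the identities
$$(1-v)\Pi_M^{\alpha-1}=A_M^{\alpha-1}-v\Pi_M^{\alpha-2},\qquad v(\Pi_M^{\alpha-2})'=M\Pi_M^{\alpha-2}-(\alpha-1)\Pi_{M-1}^{\alpha-1}.$$
They give, in turn,
$$|\Pi_M^{\alpha-1}|\lesssim M^{\alpha-1}x^{-1},\qquad|(\Pi_M^{\alpha-2})'|\lesssim Mx^{1-\alpha},\qquad|(\Pi_M^{\alpha-1})'|\lesssim Mx^{-\alpha}.$$
Hence $\kappa_M(1/4)\to0$ and $|\kappa_M'(x)|\lesssim M^2(1+Mx)^{-1-\alpha}$. Therefore
$$\int\kappa_M\,d\nu=o(1)-\int_0^{1/4}\nu([0,x])\,\kappa_M'(x)\,dx\to0,$$
by the substitution $t=Mx$ and dominated convergence. Larger $\alpha$ follow from the consistency of the Cesàro methods. ∎

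**Lemma 3.** *Let $f$ be a distribution with compact support in $(0,1)\setminus\{1/2\}$ and $\hat f(\zeta)=O((1+|\zeta|)^\gamma)$. For integers $j\ge0$ and for $\alpha>\gamma\ge0$, we have $\ell^{-j}\hat f(\pm4\pi\ell)\to0$ $(C,\alpha)$.*

*Proof.* Let $\mathcal V$ be the span of all such sequences and of the space $\mathcal N$ of null sequences. Put $\Delta s_\ell=s_\ell-s_{\ell-1}$, with $s_\ell=0$ for $\ell<0$.

Multiplication by smooth functions preserves the class of $f$. Dividing $f$ by $1-e^{\pm4\pi ix}$, we get $\hat f(\pm4\pi\ell)=\Delta s_\ell$, where $s_\ell$ and $s_{\ell-1}$ are sequences of the same kind. Now
$$\ell^{-j}\Delta s_\ell=\Delta(\ell^{-j}s_\ell)+\big((\ell-1)^{-j}-\ell^{-j}\big)s_{\ell-1}.$$
Modulo $\mathcal N$, the last term is a finite combination of generators with larger $j$. Generators with $j>\gamma$ lie in $\mathcal N$. Downward induction on $j$ gives $\mathcal V\subset\Delta\mathcal V+\mathcal N$, and hence $\mathcal V\subset\Delta^k\mathcal V+\mathcal N$ for all $k$.

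For $s\in\mathcal V$ and $k>\alpha$,
$$\sum_{\ell\le M}A^{\alpha-1}_{M-\ell}\Delta^ks_\ell=\sum_{\ell\le M}A_{M-\ell}^{\alpha-1-k}s_\ell=O(M^\gamma)=o(A^\alpha_M),$$
because $\sum_j|A_j^{\alpha-1-k}|<\infty$. ∎

*Proof of Proposition 1.* Write $q=q_*+\nu+f$, where each summand has mean zero and:

- $q_*\in C^\infty[0,1]$ has the endpoint values $q(0),q(1)$;
- $\nu$ is a measure with $\nu([0,x])=o(d(x))$ at both endpoints;
- $f$ has compact support in $(0,1)$, avoiding $1/2$ if $n$ is even, and has the same Fourier bound as $q$.

If $q$ is a measure, take $f=0$. By (2.2)–(2.4),
$$G(x,x)=\mathrm{const}(\lambda)+\frac i{n\lambda}\sum_{\omega\ne\omega'}\omega'c^0_{\omega\omega'}e_\omega f_{\omega'}+O\big(R^{-n}(R^{-1}+e^{-\tau d(x)})\big). \tag{3.3}$$
By (2.1), the contour integral of the error is bounded in $x$ and tends to $0$ for $0<x<1$. So the error contributes $o(1)$ for $q_*$ and $\nu$. The constant contributes nothing.

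*Step 1: the smooth part.* Here $e_\omega f_{\omega'}$ is a multiple of $e^{i(\omega-\omega')x}$, bounded by $1$, and $|\omega-\omega'|\asymp R$. Hence
$$\int_0^1q_*e_\omega f_{\omega'}\,dx=\frac{q_*e_\omega f_{\omega'}\big|_0^1}{i(\omega-\omega')}+O(R^{-2}).$$
The product $e_\omega f_{\omega'}$ equals $1$ at $x=0$ for pairs in $\Omega_+\times\Omega_-$, and at $x=1$ for pairs in $\Omega_-\times\Omega_+$. All other endpoint values are $O(e^{-\tau})$.

By (2.1) and (2.4), $S_\ell^{(1)}(q_*)$ is therefore, up to $o(1)$, the integral against $d\lambda/(2\pi i\lambda)$ of the quantities (3.1), weighted by $q(0)$ and $q(1)$. For odd $n$, the integral of $d\lambda/\lambda$ over each half of $\Gamma_\ell$ tends to $\pi i$. For even $n$, the quantities (3.1) agree in the two half-planes, since no root becomes real when $\lambda$ crosses the negative axis. In both cases the limit is $\mathcal Aq(0)+\mathcal Bq(1)$.

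*Step 2: the measure.* Suppose $|\psi|+R^{-1}|\psi'|\lesssim e^{-cRd(x)}$ with $c>0$. As in [5, Lemma 2.2], integration by parts gives, uniformly in such $\psi$,
$$R\Big|\int\psi\,d\nu\Big|\lesssim R^2\int_0^1|\nu([0,x])|\,e^{-cRd(x)}dx=o(1). \tag{3.4}$$
This disposes of every pair in (3.3) that contains a noncritical root. For odd $n$ nothing remains.

For even $n$, the pairs $(z,-z)$ and $(-z,z)$ remain. Put $t=e^{iz}$. For $\operatorname{Im}z>0$, Cramer's rule gives $c^0_{z,-z}=r_0/\Theta(t)$ and $c^0_{-z,z}=-r_1/\Theta(t)$. For $\operatorname{Im}z<0$, both values are multiplied by $t^2$. Consequently $S_\ell^{(1)}(\nu)=\int k_\ell\,d\nu+o(1)$, where
$$k_\ell(x)=\frac1{2\pi}\int_{\Lambda_\ell}\frac{r_0e^{2izx}+r_1e^{2iz(1-x)}}{\Theta(e^{iz})}\,dz. \tag{3.5}$$

On $(1/4,3/4)$ the integrand decays exponentially in $|\operatorname{Im}z|$. Shifting $z$ by $R$, we obtain uniformly
$$k_\ell(x)=b^+(x)e^{4\pi i\ell x}+b^-(x)e^{-4\pi i\ell x}+o(1), \tag{3.6}$$
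with bounded $b^\pm$ and $b^+(\frac12)+b^-(\frac12)=\mathcal C_\Lambda$. For $\alpha>0$, the Cesàro means of $e^{\pm4\pi i\ell x}$ are bounded, equal $1$ on $\frac12\mathbb Z$, and tend to $0$ elsewhere. So this interval contributes $\mathcal C_\Lambda q(\{1/2\})$.

On $[0,1/4]$, up to $O(e^{-|\operatorname{Im}z|})$, the integrand in (3.5) equals $(r_0/\theta_0)e^{2izx}$ for $\operatorname{Im}z>0$ and $(r_1/\theta_2)e^{-2izx}$ for $\operatorname{Im}z<0$. The remainders give terms of the form (3.6). Their Cesàro contribution vanishes, since $\nu(\{0\})=0$.

In the two main terms, move the outer ends of the paths to $\pm i\ell/2$ along segments on which $|\operatorname{Im}z|\asymp R$. By the argument of (3.4), this changes the integral against $\nu$ by $o(1)$. If $z_0$ is the real point of $\Lambda$, the main terms become constant multiples of
$$\frac{e^{\pm4\pi i\ell x}-e^{-\ell x}}x+\frac{e^{\pm2iz_0x}-1}{x}\,e^{\pm4\pi i\ell x}.$$
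Lemma 2 applies to the first summand, and the second has the form (3.6). So $[0,1/4]$ contributes zero. The substitution $x\mapsto1-x$ treats $[3/4,1]$.

*Step 3: the distribution.* Work in $C^K$ on a compact subinterval of $(0,1)$ that is a neighbourhood of $\operatorname{supp}f$, with $K$ at least the order of $f$. By (2.2), $G^\flat(x,x)$ and the terms $\omega=\omega'$ of (2.3) are constant in $x$ up to $O(R^{-n-1})$. Terms with $\omega\neq\omega'$ and a noncritical root are exponentially small. For odd $n$ this gives $S_\ell^{(1)}(f)\to0$.

For even $n$, put $z=\zeta+R$ in the two remaining terms. Then $e_\omega f_{\omega'}$ is $e^{\pm4\pi i\ell x}$ times a function of $(\zeta,x)$ whose $x$-derivatives all decay exponentially along $\Lambda$. Expand $c$, $Y_\omega$ and $V_{\omega'}$ in powers of $1/z$, and then in powers of $1/\ell$. The remainder is $O(\ell^{-J}(1+|\zeta|)^J)$. Taking $J>K$ and integrating in $\zeta$ gives
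$$S_\ell^{(1)}(f)=\sum_\pm\sum_{0\le j<J}\ell^{-j}\langle b_j^\pm f,e^{\pm4\pi i\ell x}\rangle+o(1), \tag{3.7}$$
with $b_j^\pm\in C^\infty(0,1)$ and with $b_0^\pm$ extending the functions $b^\pm$ of (3.6). Lemma 3 finishes the proof. ∎

## 4. The trace identity and the proof of Theorem A

First let $q\in C_c^\infty(0,1)$, of any mean, and suppose that $qG$ has spectral radius less than $1$ on $\Gamma_\ell$. The operator $qG$ is trace class in $L^2$. The order of the meromorphic function $\det(I+qG)$ at a point equals its multiplicity for $L_q$ minus its multiplicity for $L$ [7, Ch. IV, §3]. The logarithm of the determinant is single-valued on $\Gamma_\ell$. Hence $L$ and $L_q$ have equally many eigenvalues inside. The argument principle and an integration by parts give
$$S_\ell=S_\ell^{(1)}+\frac1{2\pi i}\oint_{\Gamma_\ell}\sum_{k\ge2}\frac{(-1)^k}{k}\operatorname{Tr}(qG)^k\,d\lambda. \tag{4.1}$$
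We extend both statements by approximation, here for measures and in Section 5 for distributions. The bounds used hold equally when $z$ runs over a small circle of fixed radius around a limiting position in (1.1). The counting statement therefore also proves (1.1) for $L_q$.

**Reduction to the linear term.** This step follows [11, 4]. Let $p_k\in L^1$, and let $q$ be a measure. Let $G_0$ be the Green function for $p_k=0$. By (2.3), for $k\le n-2$,
$$|\partial_x^kG_0(x,y)|\lesssim R^{k+1-n}e^{-\tau\min(|x-y|,\,d(y))}.$$
With $P=\sum p_kD^k$, the series $G=\sum_j(-G_0P)^jG_0$ converges and gives
$$|G-G_0|\lesssim R^{-n}\sup_x\int_0^1e^{-\tau\min(|x-t|,\,d(t))}\sum_k|p_k(t)|\,dt.$$
The supremum tends to $0$ as $\tau\to\infty$. So $|G|\lesssim R^{1-n}$, and $\oint\sup|G-G_0|\,|d\lambda|\to0$ by (2.1).

Approximate $q$ weakly by functions in $C_c^\infty(0,1)$ with bounded $L^1$ norms. Since $G$ is continuous, the resolvent kernels $\sum_j(-Gq)^jG$ converge uniformly. Hence the Riesz projections and the eigenvalue sums converge. So do the multiple integrals that represent $\operatorname{Tr}(qG)^k$, and these are bounded by $(CR^{1-n})^k$. Thus (4.1) holds for $q$, and for $n\ge3$
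$$S_\ell=-\frac1{2\pi i}\oint_{\Gamma_\ell}\langle q,G_0(x,x)\rangle\,d\lambda+o(1). \tag{4.2}$$
Proposition 1 with $p_k=0$ and $\gamma=0$ proves both summability assertions.

**Optimality.** Take $p_k=0$ and the conditions $y^{(2j)}(0)=y^{(2j)}(1)=0$ for $0\le j<n/2$. The eigenfunctions are $\sqrt2\sin\pi Nx$. By (4.2), the $N$-th partial sum is
$$-\sum_{j=1}^N\int\cos(2\pi jx)\,dq+o(1).$$
For $q=\delta_{1/4}-\delta_{1/2}$, condition (L) holds and these sums diverge.

The $(C,1)$ means equal $-\frac12\int F_M\,dq+o(1)$, where $F_M=\sin^2(\pi Mx)/(M\sin^2\pi x)$. That (D) does not control Fejér means goes back to Hahn [8]; here is a proof.

Consider the Banach space of $\varphi\in L^1(0,1/4)$ with $\Phi(x):=\int_0^x\varphi=o(x)$, normed by $\|\varphi\|_1+\sup|\Phi(x)|/x$. Let $k=\lfloor\sqrt M\rfloor$. Take $\Phi(x)=x\sin2\pi Mx$ on $[0,k/M]$, and $\Phi=0$ elsewhere. The norms of $\varphi=\Phi'$ are bounded in $M$, whereas
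$$-\int F_M\varphi=\int\Phi F_M'=\int_0^{k/M}\frac{\pi x\sin^22\pi Mx}{\sin^2\pi x}\,dx+O(1)\gtrsim\log M .$$
By the uniform boundedness principle, $\int F_M\varphi$ is unbounded for some fixed $\varphi$ in this space. Add a function in $C_c^\infty(1/2,3/4)$ to make the mean zero. The resulting $q\in L^1$ satisfies (D) and has unbounded $(C,1)$ means. This proves Theorem A. ∎

## 5. Estimates for distributional potentials

From now on the $p_k$ are smooth and $q\in H^{-n/2}$.

### 5.1. Adapted norms

For even $n$ let $Z=\{R,-R\}$. For odd $n$ let $Z=\{R\}$ if $\operatorname{Re}\lambda\ge0$, and $Z=\{-R\}$ otherwise. Factoring $\xi^n-\lambda$ shows that
$$w(\xi):=(R+|\xi|)^{n-1}\big(\tau+\operatorname{dist}(\xi,Z)\big)\asymp|\xi^n-\lambda|+R^{n-1},\qquad\xi\in\mathbb R. \tag{5.1}$$
Let $H_\pm$ be $H^{\pm n/2}(\mathbb R)$ with the norm $\|\varphi\|_\pm^2=\int w^{\pm1}|\hat\varphi|^2$. Let $X_+$ be the space of restrictions of $H_+$ to $[0,1]$, with the quotient norm. Let $X_-$ be the closure of $C_c^\infty(0,1)$ in $H_-$. By dilation and mollification, $X_-$ contains every element of $H_-$ supported in $[0,1]$.

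We have $w(\xi)\le w(\eta)(1+|\xi-\eta|)^n$. So functions that are bounded in $C^{n+2}$ and supported in a fixed compact set are uniformly bounded multipliers of $H_\pm$. Also
$$\|D^k\|_{H_+\to H_-}\le R^{k+1-n}/\tau\qquad(0\le k\le n-1). \tag{5.2}$$

Let $g(x-y)$ be the kernel $G^\flat$ for $p_k=0$, so that $\hat g=(\xi^n-\lambda)^{-1}$. Let $\tilde g$ be $g$ times a fixed cutoff equal to $1$ on $[-10,10]$. Off the origin, $|g^{(k)}|\lesssim R^{k+1-n}$. Hence $\|\tilde g\|_{L^1}\lesssim R^{1-n}$, and $((-iD)^n-\lambda)\tilde g$ is a measure of bounded mass. By (5.1), the Fourier transform of $\tilde g$ is $O(1/w)$. Thus
$$\|\tilde g*\varphi\|_+\lesssim\|\varphi\|_- . \tag{5.3}$$
In particular, convolution with $g$ is a uniformly bounded map $X_-\to X_+$, again denoted by $g$. This bound does not need $\lambda$ to avoid the spectrum.

**Lemma 4.** *We have $\|G\|_{X_-\to X_+}\lesssim1$. For fixed $\psi\in C_c^\infty(0,1)$, we have $\|\psi(G-g)\psi\|_{X_-\to X_+}\lesssim1/\tau$.*

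*Proof.* Let $\omega\in\Omega_+$ and $t=1+\operatorname{Im}\omega$. Take a smooth $\theta$ equal to $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$, and a cutoff $\chi$ equal to $1$ on $[0,2]$. Then
$$e^{i\omega x}\theta(tx)\chi(x)=e^{ix\operatorname{Re}\omega}\Psi(tx),$$
with $\Psi$ uniformly bounded in $H^n(\mathbb R)$. Moreover, $w(\xi)\lesssim R^{n-1}t\,(1+|\xi-\operatorname{Re}\omega|/t)^n$. So the restriction of $e^{i\omega x}$ to $[0,2]$ has an extension with $H_+$ norm $O(R^{(n-1)/2})$.

The same holds on $[-2,0]$ for $\omega\in\Omega_-$, for translates, and for the conjugate roots. By (2.2) and duality,
$$\|e_\omega Y_\omega\|_{X_+}\lesssim R^{(n-1)/2},\qquad\Big|\int\varphi f_\omega V_\omega\Big|\lesssim R^{(n-1)/2}\|\varphi\|_- \tag{5.4}$$
for $\varphi\in C_c^\infty(0,1)$. This bounds the finite-rank part of (2.3).

For $v\in C_c^\infty(-1,2)$, we have $v=\tilde g*((-iD)^n-\lambda)v$ on $[-2,3]$. Multiplying by a cutoff and using (5.2) and (5.3), we get $\|v\|_+\lesssim\|(\mathcal L-\lambda)v\|_-+R^{-1}\|v\|_+$. The last term can be absorbed.

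Apply this to $v=\chi y$, where $y=G^\flat\varphi$ and now $\chi\in C_c^\infty(-1,2)$ equals $1$ near $[0,1]$. Then $(\mathcal L-\lambda)v=\varphi+[\mathcal L,\chi]y$. On $[1,2]$,
$$y(x)=\sum_{\omega\in\Omega_+}\frac{i\omega}{n\lambda}e^{i\omega(x-1)}Y_\omega(x)\int\varphi f_\omega V_\omega .$$
By the extension above and (5.4), this is the restriction of a function with $H_+$ norm $O(\|\varphi\|_-)$. The same holds on $[-1,0]$. The commutator has order $n-1$, and its coefficients are supported in these two intervals. So (5.2) gives $\|v\|_+\lesssim\|\varphi\|_-$, which proves the first assertion.

For the second, take $\chi\in C_c^\infty(0,1)$ equal to $1$ on $\operatorname{supp}\psi$, and put $y=G\psi\varphi$. Then $((-iD)^n-\lambda)(\chi y)=\psi\varphi+\mathcal Dy$, where $\mathcal D$ is a fixed operator of order $n-1$ with coefficients in $C_c^\infty(0,1)$. Hence $\psi(G-g)\psi\varphi=\psi g\mathcal Dy$. Now apply (5.2) and (5.3). ∎

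### 5.2. Hilbert–Schmidt bounds

In Fourier variables, multiplication by $q$ is a Hilbert–Schmidt map $H_+\to H_-$. Its Hilbert–Schmidt norm is at most $h$, where
$$h^2=h(q;\ell,\tau)^2=\iint\frac{|\hat q(\xi-\eta)|^2}{w(\xi)w(\eta)}\,d\xi\,d\eta .$$
This quantity decreases in $\tau$. For odd $n$ it is the same for both choices of $Z$. Put
$$E(t)=t\int\frac{|\hat q(\zeta)|^2}{(t+|\zeta|)^n}\,d\zeta,\qquad E^*(t)=\sup_{1\le t'\le t}E(t'),\qquad\vartheta=\log(2+R/\tau).$$
We will use the following elementary facts:

- $E(2t)\asymp E(t)$ and $\int_{|\zeta|\le t}|\hat q|^2\lesssim t^{n-1}E(t)$;
- $q\in\mathfrak B$ if and only if $E^*$ is bounded;
- $\int_1^R\vartheta^k\,d\tau\lesssim R$ for each $k$.

Let $\mathbb E_M$ denote the average over $M\le\ell\le2M$.

**Lemma 5.** *Let $1\le\tau\lesssim R$.*

1. *$h\lesssim\|q\|_{H^{-n/2}}$, and $\sup_\tau h\to0$ as $\ell\to\infty$.*
2. *For odd $n$, $h^2\lesssim\vartheta^2R^{-n}E^*(R)$.*
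3. *For even $n$ and fixed $\tau$, $\mathbb E_Mh^2\lesssim\log^2(2+M/\tau)\,M^{-n}E^*(M)$.*
4. *For a measure $q_0$ of total variation $\|q_0\|$, $h(q_0)\lesssim\|q_0\|\,\vartheta R^{1-n}$.*

*Proof.* Since $\int d\xi/w\lesssim\vartheta R^{1-n}$, part 4 is immediate. Write $h^2=\int|\hat q|^2K\,d\zeta$ with $K(\zeta)=\int d\xi/(w(\xi)w(\xi+\zeta))$. The inequality
$$\int\frac{d\xi}{(\tau+|\xi|)(\tau+|\xi+b|)}\lesssim\frac{\log(2+|b|/\tau)}{\tau+|b|}$$
gives, for $|\zeta|\le4R$,
$$K(\zeta)\lesssim R^{2-2n}\min\Big(1,\ \sum_{\sigma\in Z-Z}\frac{\vartheta}{\tau+|\zeta-\sigma|}\Big).$$
For $|\zeta|>4R$, one of the two weights is $\gtrsim|\zeta|^n$, so $K(\zeta)\lesssim\vartheta R^{1-n}|\zeta|^{-n}$. Thus $(1+|\zeta|)^n\sup_\tau K(\zeta)$ is uniformly bounded and tends to $0$ pointwise. This proves part 1.

The region $|\zeta|>4R$ contributes $O(\vartheta R^{-n}E(R))$ to $h^2$. For $\sigma=0$, a dyadic decomposition gives
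$$\int_{|\zeta|\le4R}\frac{|\hat q|^2\,d\zeta}{\tau+|\zeta|}\lesssim\sum_{\substack{t=2^j\tau\lesssim R\\ j\ge0}}t^{n-2}E(t)\lesssim\vartheta R^{n-2}E^*(R).$$
This proves part 2, where $Z-Z=\{0\}$. For even $n$ there are also the points $\sigma=\pm4\pi\ell$. Uniformly in $\zeta$,
$$\mathbb E_M\frac1{\tau+|\zeta\mp4\pi\ell|}\lesssim\frac{\log(2+M/\tau)}M .$$
Integrating this against $|\hat q|^2$ over $|\zeta|\le16\pi M$ proves part 3. ∎

### 5.3. Reduction to a quadratic term

Approximate $q$ in $H^{-n/2}$ by functions in $C_c^\infty(0,1)$. By Lemma 5(1), multiplication by $q$ induces a Hilbert–Schmidt map $X_+\to X_-$ that depends continuously on $q$. By Lemma 4, $qG$ has Hilbert–Schmidt norm $O(h)=o(1)$ on $X_-$.

Suppose $\varphi\in X_-$ is a measure near the endpoints, with no atoms at them. Then $G\varphi$ is the unique solution of $(\mathcal L-\lambda)y=\varphi$ satisfying the boundary conditions, as one sees by splitting $\varphi$ into a measure and a distribution supported inside $(0,1)$. Hence
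$$(L_q-\lambda)^{-1}=G(I+qG)^{-1}\qquad\text{on }\Gamma_\ell .$$
This resolvent is compact in $L^2$ and norm-continuous in $q$.

For smooth $q$, the operator $qG$ maps $X_-$ into $L^2$. So it has the same nonzero eigenvalues in both spaces, with the same multiplicities. By Lidskii's theorem, the traces of its powers $k\ge2$ agree. Every term of (4.1) therefore passes to the limit, and (4.1) holds for our $q$, with traces taken in $X_-$.

Define
$$F(\lambda)=\operatorname{Tr}(qg)^2=\frac1{4\pi^2}\iint\frac{\hat q(\xi-\eta)\,\hat q(\eta-\xi)}{(\xi^n-\lambda)(\eta^n-\lambda)}\,d\xi\,d\eta,\qquad S^{(2)}_\ell=\frac1{4\pi i}\oint_{\Gamma_\ell}F\,d\lambda. \tag{5.5}$$
The function $F$ is holomorphic off the real axis, and $|F|\lesssim h^2$ by (5.3).

**Proposition 6.** *Put $\rho_\ell=S_\ell-S_\ell^{(1)}-S_\ell^{(2)}$. For even $n$, $\mathbb E_M|\rho_\ell|=o(1+E^*(M))$. Under the assumptions of Theorem B, $\rho_\ell\to0$.*

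*Proof.* Let $q_0$ be the restriction of $q$ to small $\delta$-neighbourhoods of the endpoints, and put $h_0=h(q_0)$. Then $q_1=q-q_0$ equals $\psi q_1\psi$ for some $\psi\in C_c^\infty(0,1)$.

Expand $\operatorname{Tr}(qG)^2-\operatorname{Tr}(qg)^2$ in $q_0$ and $q_1$. The terms containing $q_0$ are $O(h_0(h+h_0))$. By Lemma 4, the remaining difference is at most $C_\delta(h+h_0)^2/\tau$. The terms $k\ge3$ of (4.1) sum to $O(h^3)$. So by (2.1),
$$|\rho_\ell|\lesssim R^{n-1}\int_1^R\Big(h^3+h_0(h+h_0)+C_\delta\frac{(h+h_0)^2}{\tau}\Big)d\tau, \tag{5.6}$$
where the implied constant does not depend on $\delta$.

For even $n$, write $E^*=E^*(M)$. Lemma 5 and the Cauchy–Schwarz inequality give
$$\mathbb E_M|\rho_\ell|\lesssim o(1)E^*+\|q_0\|M^{1-n/2}\sqrt{E^*}+\|q_0\|^2M^{2-n}+C_\delta\frac{\log^3M}{M}(1+E^*).$$
By (D), $q$ has no atoms at the endpoints, so $\|q_0\|\to0$ as $\delta\to0$. This proves the first assertion.

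In Theorem B we may assume $s\ge(n-1)/2$. Then $E^*(R)\lesssim R^{\kappa}$ with $\kappa=1+2s-n\in[0,1)$. For fixed $\delta$, (5.6) gives
$$|\rho_\ell|\lesssim R^{(3\kappa-n)/2}+R^{(2+\kappa-n)/2}+R^{2-n}+R^{\kappa-1}\log^3R .$$
This tends to $0$ because $n\ge3$. ∎

## 6. Proofs of Theorems B and C

### 6.1. Theorem B

For odd $n$, the substitution $(\xi,\eta)\mapsto(-\xi,-\eta)$ in (5.5) gives $F(-\lambda)=F(\lambda)$. So the integral of $F$ vanishes over the centrally symmetric contour built from the lines $\Lambda$ and $-\Lambda$.

Deform this contour into $\Gamma_\ell$ separately in the two half-planes. The difference consists of integrals along the two sides of a negative real segment of length $O(R^{n-1})$. The bound $|F|\lesssim h^2$ holds there too. By Lemma 5(2),
$$|S_\ell^{(2)}|\lesssim R^{-1}E^*(R)\log^2R\to0 .$$
Propositions 1 and 6 complete the proof. ∎

### 6.2. Theorem C(a)

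Here $E^*$ is bounded. By (2.1) and Lemma 5(3), $\mathbb E_M|S_\ell^{(2)}|$ is bounded. With Propositions 1 and 6, this shows that the Cesàro means are bounded.

Now suppose that $[u]$ exists. It suffices to prove
$$\mathbb E_M\big|S^{(2)}_\ell+c_n[u]\big|\to0. \tag{6.1}$$
Indeed, if the dyadic averages of the absolute values of a sequence tend to $0$, the sequence has $(C,\alpha)$ limit $0$ for all $\alpha\ge1$.

*Step 1: a scaling limit.* Define even complex measures
$$d\nu_R(\zeta)=R^{2-n}\,\hat q(R\zeta)\,\hat q(-R\zeta)\,d\zeta .$$
Since $q\in\mathfrak B$,
$$|\nu_R|([-t,t])\lesssim t^{n-1}\qquad(t\ge1/R). \tag{6.2}$$
We claim that, for every continuous $\varphi(\zeta)=O((1+|\zeta|)^{-n})$,
$$\int\varphi\,d\nu_R\to[u]\int\varphi(\zeta)\,\zeta^{n-2}d\zeta. \tag{6.3}$$

For this claim we may multiply $u$ by a cutoff equal to $1$ near $[0,1]$. This changes $q=u^{(m)}$ by a test function, and hence changes $\nu_R$ by $o(1)$ in total variation. Put
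$$V(\varepsilon)=\int_{\mathbb R}(u(x+\varepsilon)-u(x))^2dx=\frac1{2\pi}\int(2-2\cos\varepsilon\zeta)\,\hat u(\zeta)\hat u(-\zeta)\,d\zeta .$$
The function $u$ is continuous at $0$ and $1$ and smooth outside $[0,1]$, so $V(\varepsilon)/|\varepsilon|\to[u]$. Also $\int_{t\le|\zeta|\le2t}|\hat u|^2\lesssim1/t$ for $t\ge1$, which gives $|V(\varepsilon)|\lesssim|\varepsilon|$.

Every even $\phi\in C_c^\infty(\mathbb R\setminus\{0\})$ can be written as $\phi(\zeta)=\int\psi(s)(2-2\cos s\zeta)\,ds$ with a Schwartz function $\psi$. Since $\hat q(\zeta)\hat q(-\zeta)=\zeta^n\hat u(\zeta)\hat u(-\zeta)$, dominated convergence gives
$$\int\phi\,\zeta^{-n}d\nu_R=2\pi\int\psi(s)\,R\,V(s/R)\,ds\ \to\ 2\pi[u]\int\psi(s)|s|\,ds=[u]\int\phi\,\zeta^{-2}d\zeta .$$
This is (6.3) for $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$, since odd parts contribute nothing. By (6.2), the regions $|\zeta|<\varepsilon$ and $|\zeta|>1/\varepsilon$ contribute $O(\varepsilon)$ for general $\varphi$ and large $R$. Uniform approximation on the remaining region proves (6.3).

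*Step 2: asymptotics of $F$.* For $\lambda\notin[0,\infty)$, rescaling (5.5) gives
$$R^nF(R^n\lambda)=\int K_\lambda\,d\nu_R,\qquad K_\lambda(\zeta)=\frac1{4\pi^2}\int\frac{d\xi}{(\xi^n-\lambda)((\xi+\zeta)^n-\lambda)}.$$
The kernel is continuous and $O((1+|\zeta|)^{-n})$, locally uniformly in $\lambda$. By (6.2), (6.3) and Vitali's theorem, $R^nF(R^n\lambda)$ converges locally uniformly to $[u]\int K_\lambda(\zeta)\zeta^{n-2}d\zeta$.

The last integral is holomorphic in $\lambda$ and homogeneous of degree $-1$. Its value at $\lambda=-1$ is
$$\frac1{4\pi^2}\iint\frac{(\xi-\eta)^{n-2}}{(1+\xi^n)(1+\eta^n)}\,d\xi\,d\eta=2c_n,$$
by the binomial theorem and the formula
$$\int_{\mathbb R}\frac{\xi^{2j}\,d\xi}{1+\xi^n}=\frac{2\pi}{n\sin\frac{(2j+1)\pi}n}\qquad(0\le j<m).$$
Hence, for each $\varepsilon>0$, $\lambda F(\lambda)\to-2c_n[u]$ uniformly on the part of $\Gamma_\ell$ where $\tau\ge\varepsilon R$.

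*Step 3: the rest of the contour.* By Lemma 5(3), the average $\mathbb E_M$ of $\int(|F|+|\lambda|^{-1})\,|d\lambda|$ over the part where $\tau<\varepsilon R$ is at most a constant times
$$\frac1M\int_1^{4\pi\varepsilon M}\log^2(2+M/\tau)\,d\tau\lesssim\varepsilon\log^2(1/\varepsilon).$$
Finally,
$$S_\ell^{(2)}+c_n[u]=\frac1{4\pi i}\oint_{\Gamma_\ell}\Big(F(\lambda)+\frac{2c_n[u]}\lambda\Big)d\lambda .$$
Letting $M\to\infty$ and then $\varepsilon\to0$ proves (6.1). ∎

### 6.3. Theorem C(b)

The contour $\Gamma_\ell$ meets $[0,\infty)$ once, transversally, at a point $r^n$ with $r=R+O(1)$. For fixed $\ell$, the integral of the absolute value in (5.5) is $O(\log^2|\operatorname{Im}\lambda|)$ near that point, because $\hat q$ is locally bounded and $q\in H^{-n/2}$. So Fubini's theorem and the residue theorem apply. For real $q$ they give
$$S_\ell^{(2)}=-\frac1{4\pi^2}\iint_{|\xi|<r<|\eta|}\frac{|\hat q(\eta-\xi)|^2}{\eta^n-\xi^n}\,d\xi\,d\eta .$$
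For fixed $\zeta=\eta-\xi$, the admissible $\xi$ fill an interval of length $\min(|\zeta|,2r)$. On it, $0<\eta^n-\xi^n\lesssim|\zeta|(r+|\zeta|)^{n-1}$. Therefore
$$S_\ell^{(2)}\le-cE(\ell)\qquad\text{for some }c>0. \tag{6.4}$$

Take $\alpha>\max(1,\gamma)$. The weights in the $M$-th Cesàro mean are positive and $O(1/M)$. They are $\gtrsim1/M$ for indices between $M/4$ and $M/2$. By Propositions 1 and 6, (6.4), and the doubling property of $E$, the real part of the $M$-th mean of the partial sums is at most
$$O(1)-c'E(M)+o(E^*(M)),\qquad c'>0.$$
Since $q\notin\mathfrak B$, there are integers $M\to\infty$ with $E(M)\gtrsim E^*(M)\to\infty$. Along them, this bound tends to $-\infty$.

Means of higher order are convex combinations of means of lower order. So the means of every order are unbounded. ∎

## 7. Examples and remarks

In this section $n=2m$ and the assumptions of Theorem C are in force, except in the last example.

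**Subcritical potentials.** If $q\in H^{-(n-1)/2}$, then $u\in H^{1/2}_{\rm loc}$ and $[u]=0$. So the formula $\mathcal S(q)=\mathcal T(q)$ extends to this space, which for $n\ge4$ is much larger than the space of measures.

**Jumps.** If $u$ has bounded variation on $[0,1]$, then $\hat q(\zeta)=O((1+|\zeta|)^{m-1})$ and $q\in\mathfrak B$. After the cutoff of Section 6.2,
$$\frac{V(\varepsilon)}\varepsilon=\iint\Big(1-\frac{|x-y|}\varepsilon\Big)_+du(x)\,du(y),$$
which tends to the sum of the squared jumps. For example, let $n\ge4$ and $x_0\in(0,1)\setminus\{1/2\}$. For all regular boundary conditions and all $t\in\mathbb C$,
$$\mathcal S\big(t\,\delta^{(m-1)}(x-x_0)\big)=-c_nt^2\qquad(C,\alpha),\ \alpha>m-1 .$$

**Brownian primitives.** Let $B$ be a Brownian motion, let $\sigma\in C_c^\infty((0,1)\setminus\{1/2\})$ be real, and put $q=(\sigma B)^{(m)}$. The variable $\varepsilon^{-1}\int\sigma^2(B(x+\varepsilon)-B(x))^2dx$ has mean $\int\sigma^2$ and variance $O(\varepsilon)$. So it converges almost surely along $\varepsilon=k^{-2}$. Hölder continuity with an exponent above $1/3$ extends the convergence to all $\varepsilon\to0$.

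Thus $[u]=\int\sigma^2$, and Plancherel's theorem then gives $q\in\mathfrak B$. Almost surely, $\mathcal S(q)=-c_n\int\sigma^2$ in the sense of Theorem C, although $u$ has no jumps.

**Order two.** By Proposition 6 and (6.1), the $(C,1)$ counterexample of Section 4 also works for $n=2$. So [4, Theorem 2.1], which is stated for $(C,1)$ under (D) alone, needs either a stronger hypothesis such as (L) or an order $\alpha>1$.

**Condition (M) cannot be dropped.** Take the boundary conditions of the example in [5]:
$$n=4,\qquad y(0)+y(1)=y'(1)=y''(0)=y'''(0)+y'''(1)=0 .$$
Up to a common nonzero factor, $r_0=-4+2i$, $r_1=4+2i$ and $\Theta(t)=-6-8t-6t^2$. Using the cuts $\operatorname{Re}z=0$ and $\operatorname{Re}z=\pi$, we see that $\mathcal C$ is a nonzero multiple of
$$\int_0^\infty\Big(\frac1{6+8t+6t^2}-\frac1{6-8t+6t^2}\Big)dt\ne0 .$$
Let $q=\delta'(x-\frac12)\in\mathfrak B$. The proofs of (3.7), Proposition 6 and (6.1) do not use (M). By (3.7),
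$$S_\ell^{(1)}=-4\pi i\,\frac{r_0-r_1}{r_0+r_1}\,\mathcal C_\Lambda\,\ell+O(1),$$
while $S_\ell-S_\ell^{(1)}$ has bounded $(C,1)$ means. So the Cesàro means of each order $\alpha\ge1$ grow linearly, and the series is not Cesàro summable.
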